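\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Gaps and cusped Hitchin representations]{Singular value gaps and cusped Hitchin representations}
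\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible, type-preserving representation of a Fuchsian lattice into $\SL(d,\Rb)$ whose image contains a regular unipotent is Hitchin, and hence Borel Anosov, as soon as its singular value gaps tend to infinity. No limit map and no rate of growth is assumed. For any geometrically finite Fuchsian group with cusps, we show that a semisimple representation taking parabolics to regular unipotents is Borel Anosov if and only if its singular value gaps, or its eigenvalue gaps, grow exponentially. When $d$ is even the assumptions on Jordan blocks are automatic. We also show that the second criterion fails without semisimplicity, over $\Cb$, and for a single gap.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give criteria, involving only singular values or only eigenvalues, for a representation of a cusped Fuchsian group to be Hitchin or Anosov. Canary, Zhang and Zimmer \cite{CZZ} introduced Anosov representations of geometrically finite Fuchsian groups and showed that their singular value and eigenvalue gaps grow exponentially. They also proved that a representation with a continuous positive limit map, that is a Hitchin representation, is irreducible and Borel Anosov. A transverse limit map is among the hypotheses of both results. We show that, in the presence of regular unipotents, the limit map and its positivity can be deduced from the gaps.

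Two classical facts serve as motivation. A discrete, faithful, type-preserving representation of a Fuchsian lattice into $\PSL(2,\Rb)$ automatically has a monotone limit map. Moreover, a representation of a convex cocompact group is Anosov exactly when the relevant gap grows exponentially, by work of Kapovich--Leeb--Porti \cite{KLP}, Bochi--Potrie--Sambarino \cite{BPS} and Kassel--Potrie \cite{KP}. We prove a higher rank version of the first fact and a cusped version of the second.

\medskip

To state our results, let $\Gamma\subset\PSL(2,\Rb)$ be geometrically finite and fix $o\in\Hb^2$. Set $|\gamma|=d_{\Hb^2}(o,\gamma o)$ and let $\ell(\gamma)$ be the translation length of $\gamma$. We write $\sigma_k(g)$ for the singular values of a matrix $g$ and $\lambda_k(g)$ for the moduli of its eigenvalues, both in decreasing order. A unipotent is \emph{regular} if it has one Jordan block. A representation $\rho:\Gamma\to\SL(d,\Rb)$ is \emph{type-preserving} if the image of each parabolic is \emph{weakly unipotent}, meaning that it has elliptic semisimple part and non-trivial unipotent part. It is \emph{Borel divergent} if
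$$\lim_{|\gamma|\to\infty}\frac{\sigma_k(\rho(\gamma))}{\sigma_{k+1}(\rho(\gamma))}=\infty\qquad\text{for all }k\in\{1,\dots,d-1\}.$$
When $d=2$ this just says that $\rho$ is discrete with finite kernel. The definitions of Hitchin and Anosov representations are recalled in Section~\ref{sec:prelim}.

Our main result replaces the positive limit map in \cite[Thm.~1.4]{CZZ} by irreducibility and divergence.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma\subset\PSL(2,\Rb)$ is a lattice, $\rho:\Gamma\to\SL(d,\Rb)$ is type-preserving and $\rho(\Gamma)$ contains a regular unipotent. Then the following are equivalent:
\begin{enumerate}
\item $\rho$ is Hitchin.
\item $\rho$ is Borel Anosov.
\item $\rho$ is irreducible and Borel divergent.
\item $\rho$ is irreducible and, for all $k$, $\frac{\lambda_k}{\lambda_{k+1}}(\rho(\gamma))\to\infty$ as $\ell(\gamma)\to\infty$.
\end{enumerate}
\end{theorem}

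That (1) implies the other conditions is proved in \cite{CZZ}, and that (2) implies (1) is due to Lee and Zhang \cite{LZ}. What is new is that (3) and (4) are sufficient. In particular, gaps which tend to infinity at any rate must do so exponentially.

We say that $\rho$ has a \emph{uniform singular value gap at $k$}, respectively a \emph{uniform eigenvalue gap at $k$}, if there are $c,C>0$ so that for all $\gamma\in\Gamma$
$$\log\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma))\ge c|\gamma|-C,\qquad\text{respectively}\qquad\log\frac{\lambda_k}{\lambda_{k+1}}(\rho(\gamma))\ge c\,\ell(\gamma)-C.$$
Our second result is a converse to \cite[Thm.~1.1]{CZZ} which does not require finite covolume.

\begin{theorem}\label{thm:gap}
Suppose that $\Gamma\subset\PSL(2,\Rb)$ is geometrically finite and contains a parabolic. Suppose that $\rho:\Gamma\to\SL(d,\Rb)$ is semisimple and takes each parabolic to a regular unipotent, up to sign. Then the following are equivalent:
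\begin{enumerate}
\item $\rho$ is Borel Anosov.
\item $\rho$ has a uniform singular value gap at every $k$.
\item $\rho$ has a uniform eigenvalue gap at every $k$.
\end{enumerate}
\end{theorem}

In even dimensions nothing needs to be assumed about Jordan blocks.

\begin{corollary}\label{cor:even}
Suppose that $d$ is even, $\Gamma$ is geometrically finite and contains a parabolic, and $\rho:\Gamma\to\SL(d,\Rb)$ is type-preserving. If $\Gamma$ is a lattice, then the four conditions of Theorem~\ref{thm:main} are equivalent. If $\rho$ is semisimple, then the three conditions of Theorem~\ref{thm:gap} are equivalent.
\end{corollary}

One might expect that, as in the convex cocompact case, every type-preserving representation with a uniform gap at $k$ is $P_k$-Anosov. We show that this is false, even for semisimple representations.

\begin{theorem}\label{thm:examples}
There are type-preserving representations of geometrically finite Fuchsian groups of each of the following kinds.
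\begin{enumerate}
\item A reducible representation of a lattice into $\SL(3,\Rb)$ whose image contains a regular unipotent, which has uniform singular value gaps at $1$ and $2$, and which is not $P_1$-Anosov. Its restriction to a suitable geometrically finite subgroup takes every parabolic to a regular unipotent and is still not $P_1$-Anosov.
\item An irreducible representation into $\SL(3,\Cb)$ which takes every parabolic to a regular unipotent, has uniform singular value gaps at $1$ and $2$, and is not $P_1$-Anosov.
\item A semisimple representation into $\SL(6,\Rb)$ which has a uniform singular value gap at $2$ and is not $P_2$-Anosov.
\end{enumerate}
\end{theorem}

So irreducibility cannot be dropped from Theorem~\ref{thm:main}, and Theorem~\ref{thm:gap} needs both semisimplicity and the real field.

The key step in the proofs is the following. Let $U(g)$ be the flag of singular directions of $g$, and let $h\in\Gamma$ have loxodromic image. Divergence alone forces $U(\rho(\gamma))$ to be transverse to the attracting flag of $\rho(h)$ whenever $\gamma$ is large and points away from $h^+$. The reason is that $U(g\rho(h)^t)$ can only move appreciably when a gap is small. We obtain no lower bound for the angle, but none is needed to see that $U(\rho(\gamma))$ stays in one connected component of the set of flags transverse to two such attracting flags. Irreducibility lets us carry this information across cusps. A regular unipotent supplies positive tuples, and Lusztig's description of positivity by connected components spreads them around the circle.

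We leave two questions open. The exact converse of \cite[Thm.~1.4]{CZZ} would say that an irreducible representation of a non-uniform lattice is Hitchin whenever parabolics go to regular unipotents, up to sign, and hyperbolic elements go to loxodromics. Theorem~\ref{thm:main} proves this only when the eigenvalue gaps tend to infinity. We also do not know whether Theorem~\ref{thm:gap} holds for odd $d$ when some parabolic has an image with two Jordan blocks.

\subsection*{Comparison to other results:}
The closest result to Theorem~\ref{thm:main} is that of Lee and Zhang \cite{LZ}, where the use of a regular unipotent as the source of positivity originates. They start from a continuous transverse limit map. The statement that Borel Anosov implies Hitchin in Corollary~\ref{cor:even} follows from their theorem and a count of weights, and a similar count appears in work of Kim, Oh and Pan \cite{KOP}. The corresponding statement for closed surface groups is false in dimensions divisible by $6$, by Yao and Zhang \cite{YZ}. Divergent representations need not be relatively Anosov in general, see for instance Wang \cite{Wang}. Flamm, Tholozan, Wang and Zhang \cite{FTWZ} study positive representations without assuming that the limit map is continuous, but they do assume its positivity.

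The closest result to Theorem~\ref{thm:gap} is due to Zhu \cite{Zhu}. He characterizes relatively dominated representations of relatively hyperbolic groups by gaps, together with either a transverse limit map or a uniform transversality condition on the peripheral subgroups. These representations are the relatively Anosov ones, by Zhu and Zimmer \cite{ZZ}. Theorem~\ref{thm:gap} removes the transversality hypothesis in our setting, and Theorem~\ref{thm:examples} shows that it cannot be removed in general.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and collect the background we need.

\subsection{Fuchsian groups}
Throughout, $\Gamma\subset\PSL(2,\Rb)$ is geometrically finite, that is discrete, finitely generated and non-elementary. Let $\Lambda(\Gamma)$ be its limit set, $\Lambda_p(\Gamma)$ its set of parabolic fixed points and $\Cc(\Gamma)$ the convex hull of $\Lambda(\Gamma)$. We take $o\in\Cc(\Gamma)$ with trivial stabilizer. We write $\gamma_n\to x$ if $\gamma_no\to x\in\partial\Hb^2$. If $\gamma_n\to x$ and $\gamma_n^{-1}\to w$, then $\gamma_n$ converges to $x$ uniformly on compact subsets of $\overline{\Hb^2}-\{w\}$.

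Fix an invariant family of open horodisks $\Hc_q\subset\Cc(\Gamma)$, for $q\in\Lambda_p(\Gamma)$, whose closures are disjoint and miss $o$. The complement of their union in $\Cc(\Gamma)$ is the \emph{thick part}. It is path connected and $\Gamma$ acts on it cocompactly. Choose $R$ so that it lies in the $R$-neighborhood of $\Gamma o$, and let $S=\{\gamma:|\gamma|\le 2R+1\}$. A \emph{chain} is a finite sequence $\gamma_0,\dots,\gamma_m$ in $\Gamma$ with $\gamma_i^{-1}\gamma_{i+1}\in S$ for all $i$. For $V\subset\overline{\Hb^2}$, let $\Gamma_V=\{\gamma:\gamma o\in V\}$.

\begin{lemma}\label{lem:chains}
If $x\in\Lambda(\Gamma)$ and $V$ is a neighborhood of $x$ in $\overline{\Hb^2}$, then there is an open neighborhood $W$ of $x$ with the following properties.
\begin{enumerate}
\item If $x\notin\Lambda_p(\Gamma)$, then any two elements of $\Gamma_W$ are joined by a chain in $\Gamma_V$.
\item If $x$ is fixed by a parabolic $\beta\in\Gamma$, then each element of $\Gamma_W$ is joined by chains in $\Gamma_V$ to powers $\beta^n$ with $|n|$ arbitrarily large.
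\end{enumerate}
\end{lemma}

\begin{proof}
A path in the thick part between two orbit points gives a chain whose orbit points lie within $R$ of the path. So it suffices to find such paths close to $x$. A geodesic segment with endpoints in the thick part can be pushed into the thick part by replacing its intersection with each horodisk by a horocyclic arc.

For (1), use the disk model. Only finitely many horodisks have Euclidean diameter above a given size, and $x$ lies in the closure of none of them. Hence all horodisks meeting a small neighborhood of $x$ are small, and we may push the segment $[\gamma o,\gamma'o]$.

For (2), use the upper half plane with $x=\infty$. Orbit points and the horodisks other than $\Hc_x$ have bounded height, so $|\mathrm{Re}(\gamma o)|$ is large if $\gamma o$ is close to $x$. Push the vertical segment from $\gamma o$ to $\partial\Hc_x$ into the thick part, and then follow $\partial\Hc_x$ away from the imaginary axis as far as desired. Finally, descend to a point $\beta^no$ along a $\ip\beta$-translate of a fixed path.
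\end{proof}

\subsection{Singular values}
Let $\Fc_d$ be the space of complete flags in $\Rb^d$. Flags $E$ and $F$ are \emph{transverse} if $E^k\oplus F^{d-k}=\Rb^d$ for all $k$. We use the metric
$$\dist(E,F)=\max_k\ \sin\angle(\wedge^kE^k,\wedge^kF^k),$$
and write $E_n\approx F_n$ if $\dist(E_n,F_n)\to0$. For $g\in\SL(d,\Rb)$ set
$$\eps(g)=\max_k\frac{\sigma_{k+1}(g)}{\sigma_k(g)}=\eps(g^{-1}).$$
If $\eps(g)<1$, let $U(g)$ be the flag whose $k$-plane is spanned by the $k$ longest axes of the image of the unit ball. Multiplying $g$ by an element of a fixed compact set changes $\eps(g)$ by a bounded factor.

\begin{lemma}\label{lem:svd}
Suppose that $\eps(g_n)\to0$ and $\eps(g)<1$.
\begin{enumerate}
\item If $\{\kappa_n\}$ is relatively compact in $\SL(d,\Rb)$, then $U(g_n\kappa_n)\approx U(g_n)$ and $U(\kappa_ng_n)\approx\kappa_nU(g_n)$.
\item If $U(g_n)\to E$ and $U(g_n^{-1})\to E'$, then every limit point of $\wedge^kg_n/\norm{\wedge^kg_n}$ has image $\wedge^kE^k$ and kernel $\{\omega:\omega\wedge(\wedge^{d-k}E'^{\,d-k})=0\}$.
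\item If $\dist(g^{-1}F,U(g^{-1}))<1$, then $U(g)$ is transverse to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard consequences of the singular value decomposition, see \cite[Appendix~A]{BPS}. In (3), the hypothesis says that $g^{-1}F^{d-k}$ meets the orthogonal complement of $U^{d-k}(g^{-1})$ trivially. This complement is $g^{-1}U^k(g)$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $g$ is weakly unipotent and $\eps(g^n)\to0$, then $U(g^n)$ converges to one and the same $g$-invariant flag $F(g)$ as $n\to\pm\infty$. If also $d$ is even, then $g$ is a regular unipotent up to sign.
\end{lemma}

\begin{proof}
Write $g^n=\exp(nN)g_{ss}^n$, where $N$ is nilpotent and the second factor is bounded. The matrix $\wedge^k\exp(nN)$ is a polynomial in $n$. Its leading coefficient has rank one, since $\eps(g^n)\to0$, and its image is the limit of $\wedge^kU^k(g^n)$ in both directions. Invariance follows from Lemma~\ref{lem:svd}(1).

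The singular values of $g^n$ are comparable to powers $|n|^w$, where a Jordan block of size $m$ contributes $w=m-1,m-3,\dots,1-m$. These exponents must be distinct, so there is at most one block of odd size and at most one of even size. If $d$ is even there is only one block, and its eigenvalue is $\pm1$.
\end{proof}

\subsection{Positivity}
Given a basis of $\Rb^d$, let $\mathcal U_{>0}$ be the semigroup of unipotent upper triangular matrices all of whose minors are positive, apart from those which vanish on all upper triangular matrices. A tuple $(F_1,\dots,F_n)$ of $n\ge3$ flags is \emph{positive} if, for some basis with $b_i\in F_1^i\cap F_n^{d-i+1}$, there are $v_2,\dots,v_{n-1}\in\mathcal U_{>0}$ with $F_i=v_{n-1}\cdots v_iF_n$ for $1<i<n$. Positivity is an open condition and implies pairwise transversality. It is preserved by linear maps, cyclic permutation, reversal and passing to subtuples \cite{FG}. A map from a subset of $\partial\Hb^2$ to $\Fc_d$ is \emph{positive} if it takes cyclically ordered tuples to positive tuples.

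Let $\Omega(E,F)$ be the open set of flags transverse to both $E$ and $F$. Lusztig \cite[Prop.~8.14]{Lus} proved that, in the above notation, $\mathcal U_{>0}F_n$ is a connected component of $\Omega(F_1,F_n)$. We use two well-known consequences.

\begin{lemma}\label{lem:pos}\
\begin{enumerate}
\item If $(F_1,F_2,F_3,\dots,F_n)$ is positive and $F_2'$ lies in the component of $\Omega(F_1,F_3)$ containing $F_2$, then $(F_1,F_2',F_3,\dots,F_n)$ is positive.
\item If $(F_1,F_2,E,F_3)$ is positive and $D$ is the component of $\Omega(F_2,F_3)$ containing $E$, then every flag in $\overline D$ is transverse to $F_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the component in question is $v_{n-1}\cdots v_3\,\mathcal U_{>0}F_n$.

In (2), if $E'\in D$, then $(F_1,F_2,E',F_3)$ is positive by (1). So $E'=vF_3$ and $F_2=vv'F_3$ with $v,v'\in\mathcal U_{>0}$. The unipotent $vv'$ does not depend on $E'$. Its positivity determines the signs of the basis vectors up to a common sign, so one basis serves for all $E'$. The entries of $v$ lie between $0$ and those of $vv'$. Thus $D$ is relatively compact in the set of flags transverse to $F_1$.
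\end{proof}

\subsection{Regular unipotents}\label{sec:regular}
Let $u$ be a regular unipotent. Choose a basis in which $N=\log u$ satisfies $Ne_1=0$ and $Ne_{i+1}=e_i$. Let $F_\infty$ and $F_0$ be the flags with $F_\infty^k=\ip{e_1,\dots,e_k}$ and $F_0^k=\ip{e_{d-k+1},\dots,e_d}$, and set
$$u_s=\exp(sN),\qquad \nu(s)=u_sF_0,\qquad a_t=\mathrm{diag}\big(t^{\frac{d-1}2},t^{\frac{d-3}2},\dots,t^{\frac{1-d}2}\big)\quad(t>0).$$
Then $a_tu_sa_t^{-1}=u_{ts}$. Since $u_s\in\mathcal U_{>0}$ for $s>0$, the Veronese curve $\nu$, extended by $\nu(\infty)=F_\infty$, is positive. As $t\to\infty$, we have $a_t^{-1}E\to F_0$ for $E$ transverse to $F_\infty$, and $a_tE\to F_\infty$ for $E$ transverse to $F_0$, in both cases locally uniformly.

The only $u$-invariant $k$-plane is $F_\infty^k$, so $F(u)=F_\infty$. Moreover, $u_sE\to F_\infty$ as $s\to\pm\infty$ for \emph{every} flag $E$. Indeed, $s\mapsto\wedge^ku_sE^k$ is a polynomial curve, so it converges, and its limit is $u$-invariant.

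\begin{lemma}\label{lem:two}
If $\rho:\Gamma\to\SL(d,\Rb)$ is semisimple and $\rho(\alpha)$ is a regular unipotent, then $F(\rho(\alpha'))$ is transverse to $F(\rho(\alpha))$ for some conjugate $\alpha'$ of $\alpha$ in $\Gamma$.
\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\rho(\Gamma)$ is reductive and its Lie algebra contains $N=\log\rho(\alpha)$. By the Jacobson--Morozov theorem, $N$ belongs to an $\mathfrak{sl}_2$-triple in this Lie algebra. The triple acts irreducibly on $\Rb^d$, so its Weyl element takes $F_\infty$ to a transverse flag. Hence the set of $g\in G$ with $gF_\infty$ transverse to $F_\infty$ is non-empty and Zariski open, and so it meets $\rho(\Gamma)$.
\end{proof}

\subsection{Anosov and Hitchin representations}
Let $\mathbb K$ be $\Rb$ or $\Cb$. By \cite[Thm.~1.2]{CZZ}, a representation $\rho:\Gamma\to\SL(d,\mathbb K)$ is \emph{$P_k$-Anosov} if and only if there are continuous equivariant maps $\xi^k$ and $\xi^{d-k}$ from $\Lambda(\Gamma)$ to the Grassmannians of $k$-planes and $(d-k)$-planes such that:
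\begin{itemize}
\item $\xi^k(x)$ is transverse to $\xi^{d-k}(y)$ for $x\ne y$, and
\item if $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, then $\rho(\gamma_n)V\to\xi^k(x)$ for all $k$-planes $V$ transverse to $\xi^{d-k}(y)$.
\end{itemize}
It is \emph{Borel Anosov} if it is $P_k$-Anosov for all $k$. A real representation is \emph{Hitchin} if there is a continuous, equivariant, positive map $\Lambda(\Gamma)\to\Fc_d$.

\begin{theorem}[{\cite[Thms.~1.1, 1.4 and 9.2]{CZZ}}]\label{thm:CZZ}\
\begin{enumerate}
\item A $P_k$-Anosov representation is type-preserving and has uniform singular value and eigenvalue gaps at $k$.
\item A Hitchin representation is irreducible and Borel Anosov.
\item If $\Gamma$ is a non-uniform lattice, $\rho:\Gamma\to\SL(d,\Rb)$ is type-preserving and there is a positive equivariant map $\Lambda_p(\Gamma)\to\Fc_d$, then $\rho$ is Hitchin.
\end{enumerate}
\end{theorem}

The next statement is a theorem of Benoist, based on work of Abels, Margulis and Soifer, applied to the semisimple representation $\gamma\mapsto(\rho(\gamma),\gamma)$.

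\begin{theorem}[{see \cite[Thm.~4.12]{GGKW}}]\label{thm:benoist}
If $\rho:\Gamma\to\SL(d,\mathbb K)$ is semisimple, then there are a finite set $\mathcal B\subset\Gamma$ and $C>0$ so that for each $\gamma\in\Gamma$ there is $f\in\mathcal B$ with $\ell(\gamma f)\ge|\gamma|-C$ and
$$|\log\lambda_k(\rho(\gamma f))-\log\sigma_k(\rho(\gamma))|\le C\qquad\text{for all }k.$$
\end{theorem}

Finally, we state a consequence of the higher rank Morse lemma in our notation.

\begin{theorem}[{Kapovich--Leeb--Porti \cite[Thm.~1.4]{KLP}}]\label{thm:KLP}
Suppose that $Z$ is a proper geodesic metric space, $C>1$, and $g:Z\to\SL(d,\Rb)$ is a map such that, for all $y,y'\in Z$,
$$-\log\eps\big(g(y)^{-1}g(y')\big)\ge\tfrac1Cd_Z(y,y')-C\quad\text{and}\quad\log\norm{g(y)^{-1}g(y')}\le Cd_Z(y,y')+C.$$
Then $Z$ is Gromov hyperbolic and there is a continuous map $\zeta:\partial Z\to\Fc_d$, taking distinct points to transverse flags, such that $U(g(y_n))\to\zeta(x)$ whenever $y_n\to x\in\partial Z$.
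\end{theorem}

\section{A limit map on one orbit}\label{sec:orbit}

In this section we construct a transverse equivariant map on the orbit of one hyperbolic fixed point. Here and in Section~\ref{sec:components} we make the following assumption.
\begin{itemize}
\item[$(*)$] The representation $\rho:\Gamma\to\SL(d,\Rb)$ is type-preserving and Borel divergent, and there are $\alpha,\alpha'\in\Gamma$ whose images are regular unipotents with transverse fixed flags.
\end{itemize}
We use the notation of Section~\ref{sec:regular} for $u=\rho(\alpha)$. If $q\in\Lambda_p(\Gamma)$ is fixed by the parabolic $\beta$, let $F_q=F(\rho(\beta))$. The map $q\mapsto F_q$ is well defined and equivariant.

By Lemma~\ref{lem:svd}(2), every limit point of the normalized matrices $\wedge^k\rho(\alpha^n\alpha'^n)$ has rank one and non-zero trace. So for large $n$ the element $h=(\alpha^n\alpha'^n)^2$ has an image $H=\rho(h)$ with distinct positive eigenvalues. Since $\rho$ is type-preserving, $h$ is hyperbolic. Let $h^\pm$ be its attracting and repelling fixed points, and let $H^\pm=\lim_{m\to\infty}U(H^{\pm m})$ be the attracting and repelling flags of $H$. The stabilizer of $h^+$ in $\Gamma$ is cyclic, so its image fixes $H^+$. We may therefore define
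$$X=\Gamma h^+\qquad\text{and}\qquad\xi:X\to\Fc_d,\quad\xi(\gamma h^+)=\rho(\gamma)H^+.$$
Notice that no non-trivial power of $\alpha$ or $\alpha'$ fixes a point of $X$.

The following estimate replaces the summability of gaps which is usually used to construct limit maps.

\begin{lemma}\label{lem:drift}
There is $C>1$, depending only on $H$, so that if $g\in\SL(d,\Rb)$ and $\eps_0=\sup_{m\ge0}\eps(gH^m)<1/C$, then
$$\dist(gH^+,U(g))\le C\eps_0.$$
\end{lemma}

\begin{proof}
We have $\eps(gH^t)\le C_0\eps_0$ for all real $t\ge0$, where $C_0$ depends only on $H$, and we may assume that $C_0\eps_0<1$. Fix $k$ and write
$$\wedge^kH^t=\sum_{i=1}^re^{\mu_it}\Pi_i,\qquad\mu_1>\dots>\mu_r,$$
where the $\Pi_i$ are the spectral projections. The image of $\Pi_1$ is the line $\wedge^k(H^+)^k$. Let $A=\wedge^kg$ and $A(t)=\wedge^k(gH^t)$. The longest axis of $A(t)$ is $L(t)=\wedge^kU^k(gH^t)$, and $\sigma_2(A(t))\le C_0\eps_0\norm{A(t)}$.

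Choose unit vectors $v_i$ so that $w_i=A\Pi_iv_i$ has norm $\norm{A\Pi_i}$. Call $i$ \emph{dominant at $t$} if it maximizes $e^{\mu_it}\norm{w_i}$. In that case the vector $e^{\mu_it}w_i=A(t)\Pi_iv_i$ has norm at least $\norm{A(t)}/r$. Its component orthogonal to $L(t)$ has norm at most $\sigma_2(A(t))\norm{\Pi_i}$. Hence
$$\sin\angle(w_i,L(t))\le C_1\eps_0,\qquad\text{where }C_1=rC_0\max_i\norm{\Pi_i}.$$

The functions $\mu_it+\log\norm{w_i}$ are affine with distinct slopes. So the dominant index changes at most $r-1$ times as $t$ runs through $[0,\infty)$, and it is eventually $1$. At each change both indices are dominant, so the sine of the angle between the two vectors is at most $2C_1\eps_0$. Therefore $\sin\angle(w_1,L(0))\le(2r-1)C_1\eps_0$. Since $w_1$ spans $\wedge^k(gH^+)^k$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:anchor}\
\begin{enumerate}
\item If $z\in X$, $\eta_n\in\Gamma$ and $\eta_n^{-1}\to w\ne z$, then $\rho(\eta_n)\xi(z)\approx U(\rho(\eta_n))$.
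\item If $z,z'\in X$ are distinct, then $\xi(z)$ and $\xi(z')$ are transverse.
\item If $E\in\Fc_d$ and $w\in\partial\Hb^2$, then $\xi(z)$ is transverse to $E$ for some $z\in X-\{w\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $z=\gamma h^+$. The points $\gamma h^mo$ converge to $z\ne w$, so
$$\inf_{m\ge0}|\eta_n\gamma h^m|=\inf_{m\ge0}d_{\Hb^2}(\eta_n^{-1}o,\gamma h^mo)\to\infty.$$
By divergence, $\sup_{m\ge0}\eps(\rho(\eta_n\gamma)H^m)\to0$. Lemmas~\ref{lem:drift} and~\ref{lem:svd}(1) then give $\rho(\eta_n\gamma)H^+\approx U(\rho(\eta_n\gamma))\approx U(\rho(\eta_n))$.

(2) We may assume that $z'=h^+$. By (1), $H^{-m}\xi(z)\approx U(H^{-m})\to H^-$. So $H^{-m}\xi(z)$ is transverse to $H^+$ for large $m$, and $H^+$ is fixed by $H$.

(3) We have $\rho(\alpha')^mH^+\to F(\rho(\alpha'))$ and $\rho(\alpha)^{-n}E\to F(\rho(\alpha))$, and these limits are transverse. So $\xi(\alpha^n\alpha'^mh^+)$ is transverse to $E$ for all large $m$ and $n$. For fixed $n$ the points $\alpha^n\alpha'^mh^+$ are distinct, so one of them is not $w$.
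\end{proof}

We do not yet know that $\xi(z)$ is transverse to the flags $F_q$. To get around this we move $z$ slightly, in a way which keeps Proposition~\ref{prop:anchor}(1) uniform.

\begin{definition}
A \emph{perturbation} of $z\in X$ is a sequence $z_j=\gamma h^j(y)$, $j\ge0$, where $\gamma h^+=z$ and $y\in X-\{h^-\}$. Taking $y=h^+$ gives the constant sequence.
\end{definition}

\begin{lemma}\label{lem:perturb}
Let $z\in X$.
\begin{enumerate}
\item If $\{z_j\}$ is a perturbation of $z$, then $\xi(z_j)\to\xi(z)$. Moreover, if $j_n\to\infty$ and $\eta_n^{-1}\to w\ne z$, then $\rho(\eta_n)\xi(z_{j_n})\approx U(\rho(\eta_n))$.
\item If $E\in\Fc_d$, then $z$ has a perturbation such that $\xi(z_j)$ is transverse to $E$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:anchor}(1), $H^j\xi(y)\approx U(H^j)\to H^+$, which is the first claim. For the second, let $\theta_n=\eta_n\gamma h^{j_n}$. Since $\gamma^{-1}\eta_n^{-1}\to\gamma^{-1}w\ne h^+$, we have $\theta_n^{-1}\to h^-$. Applying Proposition~\ref{prop:anchor}(1) to the points $y$, $h^+$ and $z$ in turn,
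$$\rho(\eta_n)\xi(z_{j_n})=\rho(\theta_n)\xi(y)\approx U(\rho(\theta_n))\approx\rho(\theta_n)\xi(h^+)=\rho(\eta_n)\xi(z)\approx U(\rho(\eta_n)).$$

(2) By Proposition~\ref{prop:anchor}(3), choose $y\in X-\{h^-\}$ with $\xi(y)$ transverse to $\rho(\gamma)^{-1}E$. Transversality of $H^j\xi^k(y)$ and $\rho(\gamma)^{-1}E^{d-k}$ is the non-vanishing of a determinant of the form $\sum_ic_ie^{\mu_ij}$, with the $\mu_i$ real and distinct. It is non-zero at $j=0$, so some $c_i$ is non-zero, and hence it is non-zero for all large $j$.
\end{proof}

\section{Singular value flags stay in one component}\label{sec:components}

In this section we show that $\xi$ behaves, as far as connected components can detect, like a continuous transverse map. We continue to assume $(*)$.

\begin{proposition}\label{prop:local}
Let $\{z_j\}$ and $\{z_j'\}$ be perturbations of distinct points $z,z'\in X$, let $\Omega_j=\Omega(\xi(z_j),\xi(z_j'))$ and let $x\in\Lambda(\Gamma)-\{z,z'\}$. If $x\in\Lambda_p(\Gamma)$, assume that $F_x\in\Omega_j$ for all large $j$. Then there is an open neighborhood $W$ of $x$ in $\overline{\Hb^2}$ so that, for each large $j$, the set $\{U(\rho(\gamma)):\gamma\in\Gamma_W\}$ lies in a single component of $\Omega_j$. If $x\in\Lambda_p(\Gamma)$, this component contains $F_x$.
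\end{proposition}

\begin{proof}
Let $K\subset\SL(d,\Rb)$ be a compact, path connected set containing $\id$ and $\rho(S)$. We claim that there are $j_0$ and a neighborhood $V$ of $x$ so that $U(\rho(\gamma)\kappa)$ is defined and
\begin{equation}\label{eq:exact}
U(\rho(\gamma)\kappa)\in\Omega_j\qquad\text{for all }\gamma\in\Gamma_V,\ \kappa\in K\text{ and }j\ge j_0.
\end{equation}
It suffices to check this for large $n$ along any sequences $\gamma_n\to x$, $\kappa_n\in K$ and $j_n\to\infty$. Let $g_n=\rho(\gamma_n)\kappa_n$, so that $\eps(g_n)\to0$. Lemma~\ref{lem:perturb}(1) with $\eta_n=\gamma_n^{-1}$, together with Lemma~\ref{lem:svd}(1), gives
$$g_n^{-1}\xi(z_{j_n})\approx\kappa_n^{-1}U(\rho(\gamma_n)^{-1})\approx U(g_n^{-1}).$$
By Lemma~\ref{lem:svd}(3), $U(g_n)$ is transverse to $\xi(z_{j_n})$ for large $n$. The same holds for $\xi(z'_{j_n})$, which proves the claim.

If $\gamma\in\Gamma_V$ and $s\in S$, let $\kappa(t)$ be a path in $K$ from $\id$ to $\rho(s)$. By \eqref{eq:exact}, $U(\rho(\gamma)\kappa(t))$ is a path in $\Omega_j$ from $U(\rho(\gamma))$ to $U(\rho(\gamma s))$. So the component of $\Omega_j$ containing $U(\rho(\gamma))$ is constant along chains in $\Gamma_V$.

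Let $W$ be given by Lemma~\ref{lem:chains}. If $x\notin\Lambda_p(\Gamma)$ we are done. If $x$ is fixed by a parabolic $\beta$, then $U(\rho(\beta^n))\to F_x\in\Omega_j$ as $n\to\pm\infty$. So $U(\rho(\beta^n))$ lies in the component of $F_x$ when $|n|$ is large, and we are again done.
\end{proof}

\begin{corollary}\label{cor:component}
If $\Gamma$ is a lattice, $z,z'\in X$ are distinct and $I$ is a component of $\partial\Hb^2-\{z,z'\}$, then $\xi(X\cap I)$ lies in a single component of $\Omega=\Omega(\xi(z),\xi(z'))$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:anchor}(2), $\xi(X\cap I)\subset\Omega$. Since $I$ is connected and $X$ is dense, it suffices to prove the statement in a neighborhood of each $x\in I$. Choose perturbations of $z$ and $z'$ which satisfy the hypothesis of Proposition~\ref{prop:local}, using Lemma~\ref{lem:perturb}(2) if $x$ is parabolic. Let $W$ be the resulting neighborhood and let $y,y'\in X\cap I\cap W$.

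If $y=\gamma h^+$, then $\xi(y)=\lim U(\rho(\gamma h^m))$ and $\gamma h^m\in\Gamma_W$ for large $m$. The same applies to $y'$. For large $j$, both $\xi(y)$ and $\xi(y')$ belong to $\Omega_j$, so they lie in the same component of $\Omega_j$.

The group $\SL(d,\Rb)$ acts transitively on transverse pairs of flags. So there are $\kappa_j\to\id$ which take $(\xi(z),\xi(z'))$ to $(\xi(z_j),\xi(z_j'))$ for large $j$. Then $\kappa_j^{-1}\xi(y)$ and $\kappa_j^{-1}\xi(y')$ lie in the same component of $\Omega$. They converge to $\xi(y)$ and $\xi(y')$, and components of $\Omega$ are open.
\end{proof}

\section{Divergent representations are Hitchin}

In this section we prove Theorem~\ref{thm:main}. It will follow from a statement which needs only $(*)$.

\begin{theorem}\label{thm:star}
If $\Gamma$ is a lattice and $\rho$ satisfies $(*)$, then $\alpha$ is parabolic and $\rho$ is Hitchin.
\end{theorem}

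\begin{proof}
We first show that $\xi$ is positive, and then extend it to the parabolic fixed points.

\medskip\noindent
{\bf Step 1: $\xi$ is positive.} Fix $n\ge3$. By Proposition~\ref{prop:anchor}(3), choose $z\in X$ with $\xi(z)$ transverse to $F_\infty$. For $i=1,\dots,n$ and integers $t\to\infty$,
$$a_t^{-1}\xi(\alpha^{it}z)=u_ia_t^{-1}\xi(z)\to\nu(i).$$
So for large $t$ the tuple $(\alpha^tz,\alpha^{2t}z,\dots,\alpha^{nt}z)$ has positive image under $\xi$. As $\alpha$ has infinite order and does not fix $z$, this tuple is cyclically ordered for one of the two orientations of $\partial\Hb^2$.

Given a cyclically ordered $n$-tuple in $X$, we may move one of its points to another point of $X$, within the arc between its two neighbors. By Corollary~\ref{cor:component} and Lemma~\ref{lem:pos}(1), such a move preserves positivity of the image. The space of $n$-tuples in $\partial\Hb^2$ which are cyclically ordered for a given orientation is connected. It is covered by products of disjoint open arcs, and any two tuples from $X$ in such a product differ by at most $n$ moves. Since $X$ is dense, any two tuples from $X$ with this orientation differ by finitely many moves. Positivity is invariant under reversal, so $\xi$ is positive.

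\medskip\noindent
{\bf Step 2: limits of $\xi$ are positive.} Call $(x,E)$ a \emph{limit pair} if there are $y_m\in X$ with $y_m\to x$ and $\xi(y_m)\to E$. We claim that if $(x_1,E_1),\dots,(x_n,E_n)$ are limit pairs, with the $x_i$ distinct and cyclically ordered, then $(E_1,\dots,E_n)$ is positive. We argue, for all $n\ge3$ at once, by induction on the number of pairs which are not of the form $(y,\xi(y))$. Step 1 is the base case.

Suppose that $(x_2,E_2)=\lim(y_m,\xi(y_m))$ is not of this form. Choose $y,y'\in X$ so that $(x_1,y,x_2,y',x_3,\dots,x_n)$ is cyclically ordered. By induction,
$$(E_1,\xi(y),\xi(y_m),\xi(y'),E_3,\dots,E_n)$$
is positive for large $m$. By Corollary~\ref{cor:component}, these flags $\xi(y_m)$ lie in a single component $D$ of $\Omega(\xi(y),\xi(y'))$, so $E_2\in\overline D$. Lemma~\ref{lem:pos}(2) shows that $E_2$ is transverse to $E_1$ and to $E_3$. Hence, for large $m$, $E_2$ and $\xi(y_m)$ lie in the same component of $\Omega(E_1,E_3)$. The claim now follows from Lemma~\ref{lem:pos}(1).

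\medskip\noindent
{\bf Step 3: conclusion.} We have $\xi(\alpha^mz)\to F_\infty$ as $m\to\pm\infty$. If $\alpha$ were hyperbolic, then $(\alpha^+,F_\infty)$ and $(\alpha^-,F_\infty)$ would be limit pairs, and $F_\infty$ would be transverse to itself by Step 2. So $\alpha$ is parabolic and $\Gamma$ is non-uniform.

If $q$ is fixed by a parabolic $\beta\in\Gamma$, then $\xi(\beta^mz)\approx U(\rho(\beta^m))\to F_q$ by Proposition~\ref{prop:anchor}(1). Thus $(q,F_q)$ is a limit pair. By Step 2 the equivariant map $q\mapsto F_q$ is positive, so $\rho$ is Hitchin by Theorem~\ref{thm:CZZ}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:CZZ}, (1) implies (2) and (4). By Theorem~\ref{thm:benoist}, (4) implies (3). If (3) holds, then so does $(*)$, by Lemma~\ref{lem:two}.

If (2) holds, then $\rho$ is Borel divergent, and an element $\alpha$ with regular unipotent image is parabolic, by Theorem~\ref{thm:CZZ}(1). The limit maps take the fixed point of $\alpha$ to the unique invariant subspaces of $\rho(\alpha)$. So $(*)$ holds with $\alpha'$ any conjugate of $\alpha$ with a different fixed point. In both cases Theorem~\ref{thm:star} gives (1).
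\end{proof}

\section{Representations with uniform gaps are Anosov}

In this section we prove Theorem~\ref{thm:gap} and Corollary~\ref{cor:even}. The group $\Gamma$ is again an arbitrary geometrically finite group. The main point is transversality at the cusps, which needs only divergence. The proof of part (2) below uses the principle that a point where a positive curve fails to be transverse to a flag cannot be perturbed away. This principle is familiar from the theory of locally convex curves, see Goulart and Saldanha \cite{GS}.

\begin{proposition}\label{prop:cusp}
Suppose that $\rho$ satisfies $(*)$ and that $\alpha$ is parabolic with fixed point $p$.
\begin{enumerate}
\item If $\gamma_n\to p$, then $U(\rho(\gamma_n))\to F_p$.
\item If $\gamma_n\to x\ne p$ and $U(\rho(\gamma_n))\to E$, then $E$ is transverse to $F_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Notice that $F_p=F_\infty$. Let $D_0$ and $D_\infty$ be the components of $\Omega(\nu(1),\nu(-1))$ containing $F_0$ and $F_\infty$. By Lemma~\ref{lem:pos}(2), the flags in $\overline{D_0}$ are transverse to $F_\infty$ and those in $\overline{D_\infty}$ are transverse to $F_0$.

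(1) Choose $z\in X$ with $\xi(z)$ transverse to $F_\infty$. For an integer $t>0$, let $D(t)$ be the component of $\Omega(\xi(\alpha^tz),\xi(\alpha^{-t}z))$ containing $F_\infty$. By Proposition~\ref{prop:local}, applied to constant perturbations, $U(\rho(\gamma_n))\in D(t)$ for all large $n$.

Since $a_t^{-1}\xi(\alpha^{\pm t}z)\to\nu(\pm1)$, there are $\kappa_t\to\id$ with $a_t\kappa_t\nu(\pm1)=\xi(\alpha^{\pm t}z)$. Then $D(t)=a_t\kappa_tD_\infty$ for large $t$. The sets $\kappa_tD_\infty$ eventually lie in a fixed compact set of flags transverse to $F_0$. So $D(t)$ shrinks to $F_\infty$ as $t\to\infty$.

(2) Pass to a subsequence so that $\gamma_n^{-1}\to w$ and $\rho(\gamma_n)^{-1}F_\infty\to E'$. By Proposition~\ref{prop:anchor}(3), choose $z\in X-\{w\}$ with $\xi(z)$ transverse to $E'$. The flags $E_n=\rho(\gamma_n)\xi(z)$ are transverse to $F_\infty$ for large $n$. They converge to $E$ by Proposition~\ref{prop:anchor}(1).

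Suppose that $n_i\to\infty$ and that $m_i$ are integers with $|m_i|\to\infty$, and let $\eta_i=\alpha^{m_i}\gamma_{n_i}$. Since $x\ne p$, we have $\eta_i\to p$ and $\eta_i^{-1}\to w$. Proposition~\ref{prop:anchor}(1) and part (1) give
$$u_{m_i}E_{n_i}=\rho(\eta_i)\xi(z)\approx U(\rho(\eta_i))\to F_\infty.$$
The compact set $\{u_s:|s|\le1\}$ fixes $F_\infty$, so the same convergence holds for real $m_i$. Hence there is $T>0$ so that $u_{-t}E_n$ is transverse to $F_0$ for all $n\ge T$ and all real $t$ with $|t|\ge T$. Equivalently, $E_n$ is transverse to $\nu(t)$.

Fix a large $n$. Then $t\mapsto a_t^{-1}E_n$, for $t\ge T$, is a path in $\Omega(\nu(1),\nu(-1))$. It converges to $F_0$ as $t\to\infty$, because $E_n$ is transverse to $F_\infty$. So it lies in $D_0$, and in particular $a_T^{-1}E_n\in D_0$. Letting $n\to\infty$ gives $a_T^{-1}E\in\overline{D_0}$. As $a_T$ fixes $F_\infty$, the flag $E$ is transverse to $F_\infty$.
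\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:CZZ}, (1) implies (3), and by Theorem~\ref{thm:benoist}, (3) implies (2). Assume (2). By Lemma~\ref{lem:two}, $(*)$ holds with $\alpha$ the square of any parabolic, so Proposition~\ref{prop:cusp} applies at every parabolic fixed point. In particular, $F_q$ and $F_{q'}$ are transverse when $q\ne q'$. We will extend $\rho$ over the horodisks using representations of $\SL(2,\Rb)$, as in the construction of canonical norms in \cite{CZZ}, and apply Theorem~\ref{thm:KLP}.

Let $p_1,\dots,p_r$ represent the orbits in $\Lambda_p(\Gamma)$ and let $\beta_i$ generate the stabilizer of $p_i$ in $\Gamma$. The stabilizer $B_i$ of $p_i$ in $\PSL(2,\Rb)$ acts simply transitively on $\Hb^2$ and lifts to $\SL(2,\Rb)$. There is an irreducible representation of $\SL(2,\Rb)$ whose restriction $\Psi_i:B_i\to\SL(d,\Rb)$ satisfies $\Psi_i(\beta_i)=\pm\rho(\beta_i)$. Write $|b|=d_{\Hb^2}(o,bo)$. The Cartan decomposition of $\SL(2,\Rb)$ shows that each ratio $\sigma_k/\sigma_{k+1}(\Psi_i(b))$ is comparable to $e^{|b|}$, and that $U(\Psi_i(b))\to F_{p_i}$ as $bo\to p_i$. Let
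$$B_i^+=\ip{\beta_i}\cup\{b\in B_i:bo\in\Hc_{p_i}\}.$$
This set is invariant under left multiplication by $\ip{\beta_i}$, and $B_i^+o$ accumulates on $\partial\Hb^2$ only at $p_i$.

\medskip\noindent
{\bf Claim.} \emph{There is $c>0$ with the following property. Suppose that $b\in B_i^+$, $b'\in B_j^+$, $\delta\in\Gamma$ minimizes $|\cdot|$ in $\ip{\beta_i}\delta\ip{\beta_j}$, and $\delta p_j\ne p_i$. Then for all $k$}
$$\norm{\wedge^k\big(\Psi_i(b)^{-1}\rho(\delta)\Psi_j(b')\big)}\ge c\norm{\wedge^k\Psi_i(b)^{-1}}\norm{\wedge^k\rho(\delta)}\norm{\wedge^k\Psi_j(b')}.$$

If not, there are $i$, $j$, $k$ and sequences $b_n$, $\delta_n$, $b_n'$ so that the three factors, after applying $\wedge^k$ and normalizing, converge to $T_1$, $T_2$, $T_3$ with $T_1T_2T_3=0$. By Lemma~\ref{lem:svd}(2), $T_1$ is either invertible or has rank one with kernel determined by $F_{p_i}$. Likewise, $T_3$ is either invertible or has image $\wedge^kF_{p_j}^k$.

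Suppose that $\delta_n=\delta$ along a subsequence. Then $T_2$ is a multiple of $\wedge^k\rho(\delta)$, and $\rho(\delta)F_{p_j}$ is transverse to $F_{p_i}$. So $T_1T_2T_3\ne0$.

Otherwise we may assume that $\delta_n\to x$, $\delta_n^{-1}\to x'$, $U(\rho(\delta_n))\to E$ and $U(\rho(\delta_n)^{-1})\to E'$. In the upper half plane with $p_i=\infty$, the points $\delta_no$ have bounded height, and they have bounded real part by minimality. So $x\ne p_i$, and similarly $x'\ne p_j$. By Proposition~\ref{prop:cusp}(2), $E$ is transverse to $F_{p_i}$ and $E'$ is transverse to $F_{p_j}$. Hence $T_1T_2\ne0$ and $T_2T_3\ne0$. Since $T_2$ has rank one, $T_1T_2T_3\ne0$. This proves the claim.

\medskip
For any matrix $g$ we have $\sigma_k/\sigma_{k+1}(g)=\norm{\wedge^kg}^2/(\norm{\wedge^{k-1}g}\norm{\wedge^{k+1}g})$. So the claim, submultiplicativity of norms and (2) provide $c_1,C_1>0$ such that, for $b$, $\delta$ and $b'$ as in the claim,
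\begin{equation}\label{eq:triple}
-\log\eps\big(\Psi_i(b)^{-1}\rho(\delta)\Psi_j(b')\big)\ge c_1\big(|b|+|\delta|+|b'|\big)-C_1.
\end{equation}

For each $y\in\Cc(\Gamma)$ choose $\gamma\in\Gamma$, $i$ and $b\in B_i^+$ with $d_{\Hb^2}(y,\gamma bo)\le R$. If $y\in\Gamma o$, take $b=\id$ and $\gamma o=y$. Set $g(y)=\rho(\gamma)\Psi_i(b)$. Let $y'$ be a second point, with data $(\gamma',j,b')$. We check the hypotheses of Theorem~\ref{thm:KLP}.

If $\gamma p_i=\gamma'p_j$, then $i=j$ and $g(y)^{-1}g(y')=\pm\Psi_i(b'')$, where $b''=b^{-1}\gamma^{-1}\gamma'b'$. Since $|b''|$ is within $2R$ of $d_{\Hb^2}(y,y')$, both inequalities hold for this pair.

If $\gamma p_i\ne\gamma'p_j$, write $\gamma^{-1}\gamma'=\beta_i^m\delta\beta_j^n$ with $\delta$ minimal in its double coset. Then
$$g(y)^{-1}g(y')=\pm\Psi_i(\beta_i^{-m}b)^{-1}\rho(\delta)\Psi_j(\beta_j^nb')$$
and $d_{\Hb^2}(y,y')\le|\beta_i^{-m}b|+|\delta|+|\beta_j^nb'|+2R$. So the first inequality follows from \eqref{eq:triple}.

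Since $\Cc(\Gamma)$ is a geodesic space, the second inequality follows once we bound $g(y)^{-1}g(y')$ for $d_{\Hb^2}(y,y')\le1$. We may assume that $\gamma p_i\ne\gamma'p_j$, in which case both points are a bounded distance from the thick part. Replacing $(\gamma,b)$ by $(\gamma\beta_i^m,\beta_i^{-m}b)$ changes $g(y)$ at most by a sign. So we may assume that $b$, and likewise $b'$, is bounded. Then $\gamma^{-1}\gamma'$ lies in a finite set, which gives the bound.

Theorem~\ref{thm:KLP} now provides a continuous transverse map $\zeta:\Lambda(\Gamma)\to\Fc_d$ such that $U(\rho(\gamma_n))\to\zeta(x)$ whenever $\gamma_n\to x$. It is equivariant by Lemma~\ref{lem:svd}(1). If also $\gamma_n^{-1}\to y$, then Lemma~\ref{lem:svd}(2) shows that $\rho(\gamma_n)V\to\zeta^k(x)$ for all $V$ transverse to $\zeta^{d-k}(y)$. So $\rho$ is Borel Anosov.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
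Each of the conditions in question implies that $\rho$ is Borel divergent, by Theorems~\ref{thm:CZZ} and~\ref{thm:benoist}. By Lemma~\ref{lem:weak}, $\rho$ then takes each parabolic to a regular unipotent up to sign, so Theorems~\ref{thm:main} and~\ref{thm:gap} apply.
\end{proof}

\section{Uniform gaps without the Anosov property}

In this section we prove Theorem~\ref{thm:examples}. In dimension three, a uniform gap at $1$ implies a uniform gap at $2$, by taking inverses. We use $C$ for positive constants which may change from line to line.

\subsection{A reducible example}
The matrices
$$\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad\beta=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
freely generate a group $\Gamma$, which we identify with its image in $\PSL(2,\Rb)$. It is a lattice with three cusps, corresponding to $\alpha$, $\beta$ and $\alpha\beta^{-1}$. Take $o=i$. Define an affine action on $\Rb^2$, and so a representation into $\SL(3,\Rb)$, by
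$$\rho(\gamma)=\begin{pmatrix}\gamma&b(\gamma)\\0&1\end{pmatrix},\qquad b(\alpha)=e_2,\qquad b(\beta)=e_1.$$
Then $\rho$ is type-preserving, and $\rho(\alpha)$ and $\rho(\beta)$ are regular unipotents. The unique invariant plane $\Rb^2\times\{0\}$ of $\rho(\alpha)$ contains the unique invariant line of $\rho(\beta)$. So neither $\rho$ nor its restriction to $\ip{\alpha,\beta^2}$ is $P_1$-Anosov. This subgroup uniformizes a sphere with two cusps and a funnel, so all of its parabolics have regular unipotent image. It remains to establish a uniform gap.

Choose a smooth map $\varphi:\Hb^2\to\Rb^2$ with $\varphi(\gamma z)=\gamma\varphi(z)+b(\gamma)$, prescribed as follows on the horodisks. On $\Hc_\infty$ let $\varphi(x+iy)=(x^2/4-x/2,\,x/2)$. On $\Hc_0$ use the symmetric formula, obtained by exchanging $e_1$ and $e_2$. On the horodisk of $\alpha\beta^{-1}$ let $\varphi$ be constant, which is possible because this element has trace $-2$ and so fixes a point of $\Rb^2$.

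For $z\in\Hb^2$ set $\norm v_z=\norm{g_z^{-1}v}$, where $g_z\in\SL(2,\Rb)$ takes $o$ to $z$. These norms are $\Gamma$-equivariant, and $\norm v\le e^{d_{\Hb^2}(o,z)/2}\norm v_z$. Let $\Delta(z)$ be the distance from $z$ to the complement of the $\Gamma$-translates of $\Hc_\infty\cup\Hc_0$. On $\Hc_\infty$ we have $\norm{\partial_x\varphi}_z=\frac12(y+y^{-1})^{1/2}$. Hence, by symmetry and compactness,
$$\norm{d\varphi(v)}_z\le Ce^{3\Delta(z)/2}\qquad\text{for every unit tangent vector $v$ at any }z\in\Hb^2.$$

Fix $\gamma\in\Gamma$, let $L=|\gamma|$ and let $r:[0,L]\to\Hb^2$ be the geodesic from $o$ to $\gamma o$. Write the maximum of $\Delta$ along $r$ as $L/2-s$, where $0\le s\le L/2$. Since $\Delta(r(t))\le L-t$, we have
$$\tfrac t2+\tfrac32\Delta(r(t))\le\tfrac L2+\Delta(r(t))\le L-s.$$
Now $b(\gamma)=\varphi(\gamma o)-\gamma\varphi(o)$ and $\norm\gamma=e^{L/2}$. Integrating $d\varphi$ along $r$, and arguing in the same way for $\gamma^{-1}$, gives
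\begin{equation}\label{eq:upper}
\norm{\rho(\gamma)^{\pm1}}\le C(1+L)e^{L-s}.
\end{equation}

If $s<L/2$, then $r$ spends time at least $L-2s$ in a translate of $\Hc_\infty$ or $\Hc_0$. Hence $\gamma=\gamma_1\theta^n\gamma_2$ with $\theta\in\{\alpha,\beta\}$ and $|\gamma_1|+|\gamma_2|\le2s+C$. Both $\norm{\rho(\theta^n)}$ and $e^{|\theta^n|}$ are comparable to $1+n^2$, and $|\theta^n|\ge L-2s-C$. By \eqref{eq:upper}, $\norm{\rho(\gamma_i)^{-1}}\le Ce^{2|\gamma_i|}$. Therefore $\norm{\rho(\gamma)}\ge e^{L-6s}/C$. For every $s$ we also have $\norm{\rho(\gamma)}\ge e^{L/2}$. Together with \eqref{eq:upper}, these bounds give
$$\frac{\sigma_1}{\sigma_2}(\rho(\gamma))=\frac{\norm{\rho(\gamma)}^2}{\norm{\rho(\gamma)^{-1}}}\ge\frac{e^{\max\{s,\,L-11s\}}}{C(1+L)}\ge\frac{e^{L/12}}{C(1+L)}.$$
This proves part (1).

\subsection{Semisimple examples}
Now let $\Gamma$ be a Fuchsian group freely generated by a parabolic $\alpha$ and a hyperbolic $\eta$, in which every parabolic is conjugate to a power of $\alpha$. Let
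$$u_n=\begin{pmatrix}1&n&n^2/2\\0&1&n\\0&0&1\end{pmatrix},$$
and let $A\in\SL(3,\Cb)$ have eigenvectors $e_2$, $ie_3$ and $e_1-e_2-ie_3$, with eigenvalues $2$, $1$ and $\frac12$ respectively. Then
$$A^me_1=2^{-m}e_1+(2^m-2^{-m})e_2+i(1-2^{-m})e_3.$$
Define $\rho(\alpha)=u_M$ and $\rho(\eta)=A$, where $M$ is a large integer. The only proper non-zero invariant subspaces of $u_M$ are $\ip{e_1}$ and $\ip{e_1,e_2}$, and $A$ preserves neither. So $\rho$ is irreducible. It is not $P_1$-Anosov, since the attracting line of $A$ lies in $\ip{e_1,e_2}$.

Let $B=u_nA^m$, where $|n|\ge2$ and $m\ne0$. Set $t=|n|2^m+n^2$ if $m>0$ and $t=n^22^{|m|}$ if $m<0$. The upper left entry of $B$ is
$$B_{11}=2^{-m}+n(2^m-2^{-m})+i\,\tfrac{n^2}2(1-2^{-m}).$$
Its real and imaginary parts cannot cancel, so $|B_{11}|\ge t/8$. The rows of $A^m$ have norm at most $C2^{|m|}$, and the third row is bounded for $m>0$. So the first row of $B$ has norm at most $Ct$, and the other two have norm at most $Ct/|n|$. Also,
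$$\norm{\wedge^2B}\le Cn^22^{|m|}\qquad\text{and}\qquad\frac{t^2}{n^22^{|m|}}\ge\big(|n|2^{|m|}\big)^{1/2}.$$

Consider the cone $\Oc=\{x\in\Cb^3:|x_2|,|x_3|\le\tau|x_1|\}$. If $\tau$ is small enough, then $|(Bx)_1|\ge t|x_1|/16$ for all $x\in\Oc$. If $M$ is then large enough, $B\Oc\subset\Oc$ whenever $|n|\ge M$. An element $\gamma\in\Gamma$ which is not conjugate to a power of a generator has image conjugate to a product $B_1\cdots B_r$, where $B_j=u_{n_j}A^{m_j}$, $|n_j|\ge M$ and $m_j\ne0$. Applying powers of this product to $e_1$ shows that $\lambda_1(\rho(\gamma))\ge\prod_j(t_j/16)$. Moreover, $\lambda_1\lambda_2(\rho(\gamma))\le\prod_j\norm{\wedge^2B_j}$. So, for $M$ large,
$$\frac{\lambda_1}{\lambda_2}(\rho(\gamma))\ge\prod_j\frac1C\big(|n_j|2^{|m_j|}\big)^{1/2}\ge\prod_j\big(|n_j|2^{|m_j|}\big)^{1/4}.$$
On the other hand,
$$\ell(\gamma)\le\sum_j\big(|\alpha^{n_j/M}|+|\eta^{m_j}|\big)\le C\sum_j\log\big(|n_j|2^{|m_j|}\big).$$
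The required estimate is clear for powers of the generators, so $\rho$ has a uniform eigenvalue gap at $1$. By Theorem~\ref{thm:benoist} it has a uniform singular value gap at $1$. This proves part (2).

Finally, regard $\rho$ as a representation into $\SL(6,\Rb)$. It is semisimple and type-preserving. Each singular value now occurs twice, so there is a uniform singular value gap at $2$. If it were $P_2$-Anosov, its limit maps would take $\eta^+$ to the real $2$-plane $\Cb e_2$ and the fixed point of $\alpha$ to the real $4$-plane $\Cb e_1+\Cb e_2$. These are not transverse, which proves part (3).\qed

\begin{thebibliography}{99}

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math. 404 (2022).

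\bibitem{FTWZ} X. Flamm, N. Tholozan, T. Wang and T. Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006).

\bibitem{GS} V. Goulart and N. Saldanha, \emph{Stratification of spaces of locally convex curves by itineraries}, preprint.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. 22 (2018), arXiv:1411.4176.

\bibitem{KP} F. Kassel and R. Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, arXiv:2002.07015.

\bibitem{KOP} D. M. Kim, H. Oh and W. Pan, \emph{Higher-rank local mixing for cusped positive representations}, arXiv:2610.12254.

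\bibitem{LZ} G.-S. Lee and T. Zhang, \emph{Cusped Borel Anosov representations with positivity}, arXiv:2307.06591.

\bibitem{Lus} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem{Wang} T. Wang, \emph{Notions of Anosov representation of relatively hyperbolic groups}, arXiv:2309.15636.

\bibitem{YZ} Z. Yao and J. Zhang, \emph{Non-Hitchin Borel Anosov representations from surface groups to $\mathrm{SL}_{3k}\mathbb R$}, arXiv:2609.12809.

\bibitem{Zhu} F. Zhu, \emph{Relatively dominated representations from eigenvalue gaps and limit maps}, arXiv:2102.10611.

\bibitem{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
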